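# Effective divisors in genus 18 and the Kodaira dimension of the universal curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the restriction of an effective divisor on $\overline{\mathcal M}_{g+1}$ to the curves obtained by gluing two points of a curve of genus $g$. This is a family of correspondences, and we use its discriminants and its Hodge bundle to produce effective divisors in genus $g$. Starting from Farkas' non-abelian Brill–Noether divisor in genus 19, we prove that $\overline{\mathcal M}_{18}$ has slope less than $6.595$. We also prove that $\overline{\mathcal M}_{18,n}$ is of general type for every $n\ge1$, provided that the general correspondence is nodal and has the expected degree. We do not prove this hypothesis, so the second result is conditional.

### Notation

We work over $\mathbb C$, and divisor classes have rational coefficients. We write $A\succeq0$ if a positive multiple of $A$ is effective, and $A\succeq B$ if $A-B\succeq0$. Closed subsets of codimension two can be ignored when checking such relations. Fix $g\ge3$.

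- $\mathcal M\subset\overline{\mathcal M}_g$ is the open substack of irreducible curves with at most one node. On it we have the classes $\lambda$, $\delta=\delta_0$ and $\kappa=12\lambda-\delta$. The last is the restriction of an ample class, so $\kappa\succeq0$.
- $\pi:\mathcal C\to\mathcal M$ is the universal curve and $\psi=c_1(\omega_\pi)$. It is an open substack of $\overline{\mathcal M}_{g,1}$.
- $X=\mathcal C\times_{\mathcal M}\mathcal C$ has first projection $p$ and diagonal $\Delta$. The two pullbacks of $\psi$ are $K_1=p^*\psi$ and $K_2$. Outside codimension two, $X$ is an open substack of $\overline{\mathcal M}_{g,2}$, and there $\psi_i=K_i+\Delta$.
- An effective divisor of class $a\lambda-\sum b_i\delta_i$, with no boundary components and all $b_i>0$, has *slope* $a/\min b_i$. The infimum of these slopes is $s(\overline{\mathcal M}_g)$.

## 1 Introduction

In this paper we study effective divisors on the moduli spaces of curves of genus 18. The space $\overline{\mathcal M}_g$ is of general type for $g\ge22$ by [HM, EH, FJP], and Farkas [F2] has recently brought the first known case down to $g=19$. On the other side, Farkas and Verra [FV] have shown that $\overline{\mathcal M}_{16}$ is uniruled. These works leave genus 18 undecided. The question is whether $s(\overline{\mathcal M}_{18})$ lies above or below $13/2$.

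We do not decide it. We obtain two weaker results:

1. We improve the upper bound for $s(\overline{\mathcal M}_{18})$.
2. We reduce the general type of the universal curve $\overline{\mathcal M}_{18,1}$ to a transversality statement on one general curve.

Both use the following result as input.

**Theorem (Farkas [F2, Theorem 2 and the lines after it]).** *The curves of genus 19 carrying a semistable rank two bundle with canonical determinant and ten sections form a divisor. Its closure $\mathfrak D\subset\overline{\mathcal M}_{19}$ has class*
$$845\lambda-132\delta_0-\sum_{i\ge1} b_i\delta_i,\qquad b_1\ge739 .$$

#### 1.0.1 A bound for the slope

Since 19 is prime, there is no Brill–Noether divisor in genus 18. The best divisors that we know of in the literature are those of Gieseker–Petri type [EH, F1] and Cotterill's secant plane divisors [C]. Their slopes exceed $6+\frac{12}{19}=6.631\ldots$

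**Theorem 2.4.** *We have*
$$s(\overline{\mathcal M}_{18})\le\frac{5763052}{873895}=6.5946\ldots$$

This is unconditional. It refines a comparison between consecutive genera which holds for every $g\ge 3$ (Proposition 2.3).

#### 1.0.2 The universal curve

Let $C$ be a general curve of genus 18. Pull back $\mathfrak D$ along the map $(x,y)\mapsto C/(x\sim y)$, defined off the diagonal, and take the closure. This gives a symmetric divisor $\Gamma_C\subset C\times C$, which is the pullback of a divisor $\Gamma'_C$ on the symmetric square $C_2$. By (3.1) below, the degree of $\Gamma_C$ over $C$ is at most $4013$.

**Hypothesis (N).** *For general $C$ this degree is $4013$, and $\Gamma'_C$ is reduced with only nodes as singularities.*

**Theorem 4.2.** *Assume (N). Then $s(\overline{\mathcal M}_{18})<6.524$, and $\overline{\mathcal M}_{18,n}$ is of general type for every $n\ge1$.*

The published range for general type, as far as we know, is $n\ge9$ [L].

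Farkas proves in [F2, Theorem 1.5] that the pairs $(x+y,V)$, where $V$ is a semistable rank two bundle with determinant $\omega_C(-x-y)$ and eight sections, form a smooth curve. One expects $\Gamma'_C$ to be the image of this curve in $C_2$. Hypothesis (N) then asks that this map from a curve to a surface have the generic singularities.

### 1.1 Outline of the proofs

#### 1.1.1 Proof of the bound for the slope

Pulling divisors back along gluing maps is a standard device [EH, L]. The difficulty is to remove the two marked points afterwards. We do this by taking discriminants twice, one prime component at a time. We do not know the components, but their classes have integer coefficients. This gives an estimate that is linear in the class and can therefore be summed over the components.

#### 1.1.2 Proof of the result on the universal curve

Under (N) we can treat the whole correspondence at once. Its discriminant is an effective class $P$ on $\mathcal C$. The determinant of its Hodge bundle is an effective class $H$ on $\mathcal M$, which we compute on the relative Hilbert scheme of two points. A positive combination of $P$ and $H$ lies just below the canonical class.

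## 2 Discriminants

### 2.1 The key lemma

The following form of the adjunction inequality is classical.

**Lemma 2.1.** *Let $f$ be either $\pi$ or $p$. Let $Z$ be an effective divisor on the source of $f$ whose restriction to the general fibre is reduced. Then $f_*\big(Z\cdot(Z+\omega_f)\big)\succeq0$.*

*Proof.* After removing a subset of codimension two from the base $B$, the source is smooth. The fibres are integral, so $Z=Z_h+f^*V$, where $V$ is effective and every component of $Z_h$ dominates $B$. If $d\ge 0$ is the degree of $Z_h$ on the fibres, then
$$f_*\big(Z(Z+\omega_f)\big)=f_*\big(Z_h(Z_h+\omega_f)\big)+(2d+2g-2)V.$$
Outside codimension two, $Z_h\to B$ is finite, flat and Gorenstein, and it is generically étale. Its trace map is a section of $\omega_{Z_h/B}=\omega_f(Z_h)|_{Z_h}$ which is nonzero on every component. The norm of this section shows that the first summand is effective. ∎

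By the description of the Picard groups in [AC], a divisor on $\mathcal C$ has class $n\psi+\pi^*y$ with $n\in\mathbb Z$. Similarly, a divisor on $X$ has class
$$Z=mK_2-t\Delta+p^*A,\qquad m,t\in\mathbb Z .$$
We have $p_*K_2^2=\kappa$, $p_*(K_2\Delta)=\psi$ and $p_*\Delta^2=-\psi$. Hence
$$p_*\big(Z(Z+K_2)\big)=NA+m(m+1)\kappa-t(2m+1+t)\psi, \tag{2.1}$$
where $N=(2g-2)(2m+1)-2t$.

### 2.2 Removing the marked points

Set $\varepsilon=\kappa/(3g-3)\succeq 0$. For a class $A=c\psi+\pi^*y$ on $\mathcal C$, define
$$\widehat A=c\,\varepsilon+y .$$

**Lemma 2.2.**

1. *If $A\succeq0$ on $\mathcal C$, then $\widehat A\succeq0$ on $\mathcal M$.*
2. *If $Z=mK_2-t\Delta+p^*A$ is a prime divisor on $X$, then $N>0$ and*
$$\widehat A+m\varepsilon\ \succeq\ \frac{(g-1)m(m-1)+t(t+1)}{N}\,\varepsilon .$$

*Proof.* For (1) we may assume that $A=n\psi+\pi^*y$ is prime. If it is vertical, then $n=0$ and $y\succeq0$. Otherwise $n\ge1$, and Lemma 2.1 gives
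$$(2g-2)(2n+1)\,y+n(n+1)\kappa\succeq0 .$$
Since $\frac{n+1}{2n+1}\le\frac23$ and $\kappa\succeq0$, we obtain $y+n\varepsilon\succeq0$.

For (2), the degree of $Z$ on the fibres of $p$ is $d=(2g-2)m-t\ge0$. Thus $N=2d+2g-2>0$. The class (2.1) is effective by Lemma 2.1. Applying (1) to it gives
$$N\widehat A+\big(3(g-1)m(m+1)-t(2m+1+t)\big)\varepsilon\succeq0 .$$
The claim now follows from the identity
$$Nm-3(g-1)m(m+1)+t(2m+1+t)=(g-1)m(m-1)+t(t+1).\qquad ∎$$

Let $D=a\lambda-\sum b_i\delta_i$ be an effective divisor on $\overline{\mathcal M}_{g+1}$ not containing $\Delta_0$. Under the gluing map, the classes $\lambda$, $\delta_0$ and $\delta_1$ pull back on $X$ to $\lambda$, $\delta-\psi_1-\psi_2$ and $\Delta$. The other boundary classes pull back to zero. We obtain an effective divisor on $X$ of class
$$D_X=b_0(K_1+K_2)-(b_1-2b_0)\Delta+a\lambda-b_0\delta. \tag{2.2}$$

**Proposition 2.3.** *In this situation $a\lambda-b_0\delta+2b_0\varepsilon\succeq0$ on $\mathcal M$.*

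*Proof.* The numbers $m(m-1)$ and $t(t+1)$ are nonnegative for all integers $m,t$. So Lemma 2.2 gives $\widehat A+m\varepsilon\succeq0$ for every prime divisor on $X$. Sum this over the components of $D_X$, with their multiplicities. ∎

### 2.3 The case of genus 18

From now on $g=18$, so that $\varepsilon=\kappa/51$ and $N=68m+34-2t$. We improve Proposition 2.3 by using the coefficient of the diagonal.

**Theorem 2.4.** *We have $s(\overline{\mathcal M}_{18})\le 5763052/873895$.*

*Proof.* We claim that every prime divisor on $X$ satisfies
$$\frac{17m(m-1)+t(t+1)}{N}\ \ge\ \frac{33t-52m}{376}. \tag{2.3}$$
After clearing denominators this says that $\Phi\ge0$, where
$$\Phi=442t^2-(2348m+746)\,t+9928m^2-4624m .$$
There are three cases.

- If $m=0$, then $t=-d\le0$, so $\Phi\ge0$.
- If $m=1$, then $\Phi=442(t-3)(t-4)$, which is nonnegative because $t$ is an integer.
- For every other integer $m$, the discriminant of $\Phi$ as a polynomial in $t$ is
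$$-12039600\,m^2+11678448\,m+556516<0 .$$

This proves (2.3). By Lemma 2.2, every prime divisor satisfies
$$\widehat A+\Big(m-\frac{33t-52m}{376}\Big)\varepsilon\succeq0 .$$
The left side is linear in the class, so the relation holds for every effective divisor on $X$.

For $\mathfrak D_X$, formula (2.2) gives
$$m=132,\qquad t=b_1-264\ge475,\qquad A=132\psi+845\lambda-132\delta.$$
Since $\varepsilon\succeq0$, we may replace $t$ by $475$. We find
$$845\lambda-132\delta+\frac{90453}{376}\,\varepsilon=\frac{5763052\,\lambda-873895\,\delta}{6392}\succeq0 .$$

Choose an effective representative and discard any multiple of $\Delta_0$ from it. Let $a\lambda-\sum b_i\delta_i$ be the class of its closure. The ratio $a/b_0$ is at most the stated bound. By [FP], we have $b_i\ge(6i+18)b_0-(i+1)a$ for $2\le i\le9$, and $b_1\ge12b_0-a$. Since $a/b_0<7$, these give $b_i\ge b_0$ for all $i$. So the slope is $a/b_0$. ∎

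## 3 The Hodge bundle of the correspondence

Let $\Gamma\subset X$ be obtained from $\mathfrak D_X$ by discarding the diagonal and all components that do not dominate $\mathcal M$. Its general fibre is $\Gamma_C$. By (2.2),
$$\Gamma=132(K_1+K_2)-t\Delta+y-v,\qquad y=845\lambda-132\delta, \tag{3.1}$$
where $t\ge475$ and $v\succeq0$ comes from $\mathcal M$. The degree of $\Gamma_C$ over $C$ is $4488-t$.

**In Sections 3 and 4 we assume (N).** In particular $t=475$.

### 3.1 The pointed class

**Proposition 3.1.** *On $\mathcal C$ we have*
$$P:=7021372\,\lambda+712420\,\psi-1081476\,\delta\succeq0 .$$

*Proof.* The curve $\Gamma'_C$ is reduced and does not contain the diagonal. Hence $\Gamma_C$ is reduced and Lemma 2.1 applies to $\Gamma$. Here $N=8060$, and (2.1) gives the effective class
$$8060\,(132\psi+y-v)+17556\,\kappa-351500\,\psi=P-8060\,v.\qquad ∎$$

### 3.2 Positivity

The next lemma is a standard form of semipositivity (compare [K]). We include the proof because the special fibres may be nonreduced.

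**Lemma 3.2.** *Let $f:Y\to B$ be a flat projective family of Gorenstein curves of arithmetic genus $h\ge2$ over a smooth irreducible base. Assume that $h^0(\mathcal O_{Y_b})=1$ for every $b$, and that the general fibre is nodal. Then $c_1(f_*\omega_f)\succeq0$.*

*Proof.* The sheaf $f_*\omega_f$ is locally free and commutes with base change. The Hodge line bundle on $\overline{\mathcal M}_h$ is semiample. Choose a section of a positive power of it that does not vanish at the stabilisation of a general fibre. This gives a nonzero rational section $s$ of a power of $\det f_*\omega_f$.

It suffices to check that $s$ is regular over a discrete valuation ring $R$ dominating a codimension one point of $B$. We may replace $R$ by a finite extension. By stable reduction for maps, there is then a nodal family $Y'$ over $R$ with a morphism $\nu:Y'\to Y_R$ which is an isomorphism on generic fibres. The trace map of $\nu$ gives an inclusion of lattices
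$$H^0(\omega_{Y'/R})\subset H^0(\omega_{Y_R/R}).$$
The section $s$ is regular with respect to the first lattice, hence also with respect to the second. ∎

Let $h:\mathcal H\to\mathcal M$ be the relative Hilbert scheme of two points. We recall its structure from [R].

- The stack $\mathcal H$ is smooth. The fibres of $h$ are integral surfaces with at most normal crossings.
- The universal subscheme is a double cover $q:\mathrm{Bl}_\Delta X\to\mathcal H$.

Write $q_*\mathcal O=\mathcal O\oplus\mathcal D$, and let $\mathcal K$ be the norm of $K_1$. Then $q^*\mathcal D=-\Delta$ and $q^*\mathcal K=K_1+K_2$. The ramification formula gives $\omega_h=\mathcal K+\mathcal D$. The divisor $\Gamma$ descends to a divisor $\Gamma'\subset\mathcal H$ of class
$$\Gamma'=132\mathcal K+475\mathcal D+h^*(y-v).$$

By Proposition A.2, the class $\Gamma'$ is ample on the fibres of $h$ outside a subset of codimension two in $\mathcal M$. We remove this subset. We also remove the locus where $\Gamma'$ contains a whole fibre, which has codimension at least two because $\Gamma'$ has no vertical component.

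Now $f:\Gamma'\to\mathcal M$ is flat and Gorenstein. Kodaira vanishing holds for projective surfaces with normal crossings [KSS], so $H^1(\mathcal O(-\Gamma'))=0$ on each fibre of $h$. Every fibre of $f$ therefore has $h^0(\mathcal O)=1$, and $R^1f_*\omega_f=\mathcal O$. Lemma 3.2 and the adjunction sequence give
$$c_1\big(h_!\,\omega_h(\Gamma')\big)-c_1\big(h_!\,\omega_h\big)=c_1(f_*\omega_f)\succeq0 , \tag{3.2}$$
where $h_!$ denotes the pushforward in $K$-theory.

### 3.3 The computation

**Proposition 3.3.** *On $\mathcal M$ we have*
$$H:=5227694707\,\lambda-801326082\,\delta\succeq0 .$$

*Proof.* We compute the left side of (3.2). Let $\mathbb E$ be the Hodge bundle of $\pi$. Then $h_!\omega_h=\Lambda^2(\mathbb E-\mathcal O)$, whose first Chern class is $16\lambda$.

Up to the twist by $y-v$, the other term is $h_!(\mathcal K^{133}\otimes\mathcal D^{476})$. Let $I$ be the ideal of $\Delta$ in $X$. This pushforward is the symmetric part of the pushforward of
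$$(\omega_\pi\boxtimes\omega_\pi)^{133}\otimes I^{476}.$$
Let $\mathfrak n\subset\mathcal O_{\mathcal C}$ be the ideal of the nodes. Then
$$I^j/I^{j+1}=\mathrm{Sym}^j\,\Omega_\pi=\mathfrak n^j\omega_\pi^j ,$$
and exchanging the two factors of $X$ acts on this sheaf by $(-1)^j$. Only even $j$ contribute to the symmetric part, so
$$h_!(\mathcal K^{133}\otimes\mathcal D^{476})=\mathrm{Sym}^2(\pi_*\omega_\pi^{133})-\sum_{i=0}^{237}\pi_!\big(\mathfrak n^{2i}\omega_\pi^{266+2i}\big).$$

By Mumford's formula, $\pi_!(\mathfrak n^j\omega_\pi^n)$ has rank $17(2n-1)$ and first Chern class
$$\lambda+\binom n2\kappa-\binom{j+1}2\delta .$$
In particular $\pi_*\omega_\pi^{133}$ has rank $4505$. Its symmetric square has rank $10149765$ and first Chern class $4506(\lambda+8778\kappa)$. The sums over $0\le i\le237$ are
$$\sum17(531+4i)=4066230,\qquad\sum\binom{266+2i}{2}=32295053,\qquad\sum\binom{2i+1}2=8959153 .$$
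Hence $h_!(\mathcal K^{133}\otimes\mathcal D^{476})$ has rank $6083535$ and first Chern class
$$4268\lambda+7258615\kappa+8959153\delta.$$

The left side of (3.2) is therefore
$$4252\,\lambda+7258615\,\kappa+8959153\,\delta+6083535\,(y-v)=H-6083535\,v .\qquad ∎$$

## 4 The universal curve

We first deal with the boundary divisors of $\overline{\mathcal M}_{18,1}$ that do not meet $\mathcal C$. The argument is that of Farkas and Popa [FP], with one marked point added.

**Lemma 4.1.** *Let $E=a\lambda+c\psi-2\delta_0-\sum_{i=1}^{17}e_i\delta_i$ be an effective $\mathbb Q$-divisor on $\overline{\mathcal M}_{18,1}$ with no boundary components. If $a\le13$ and $c\le1$, then $e_i\ge3$ for all $i$.*

*Proof.* The general curve of $\Delta_i$ has a component of genus $j$ with $1\le j\le9$. This component carries at most two special points. A general two-pointed curve of genus $j$ lies in a Lefschetz pencil of irreducible curves having the two points among its simple base points. We use the following pencils, the last by Mukai's theorem [M].

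| Genus | Pencil | $(\lambda,\delta_0)$ |
|---|---|---|
| $j=1$ | plane cubics | $(1,12)$ |
| $j=2$ | curves of type $(2,3)$ on a quadric | $(2,20)$ |
| $3\le j\le9$ | hyperplane sections of a K3 surface | $(j+1,\,6j+18)$ |

Attach the fixed second component along a base point. This gives curves $R$ covering $\Delta_i$, with $R\cdot\delta_i=-1$ and $R\cdot\psi\in\{0,1\}$. They meet no other separating boundary divisor. Since $E$ does not contain $\Delta_i$, we have $E\cdot R\ge0$. Thus
$$e_i\ge 2\,R\cdot\delta_0-13\,R\cdot\lambda-1 .$$
The right side equals $10$, $13$ and $22-j$ in the three cases. ∎

**Theorem 4.2.** *Assume (N). Then $s(\overline{\mathcal M}_{18})<6.524$, and $\overline{\mathcal M}_{18,n}$ is of general type for every $n\ge1$.*

*Proof.* The ratio of the coefficients of $H$ is $6.5238\ldots$ The first claim follows as in the last paragraph of the proof of Theorem 2.4.

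Put $B=\frac{13}2\lambda-\delta$. Propositions 3.1 and 3.3 read
$$P=1081476\,B+712420\,\psi-8222\,\lambda,\qquad H=801326082\,B+19075174\,\lambda .$$
For $u=343364/801326082$ we obtain
$$P+uH=712420\,(2B+\psi)-(8222-19075174\,u)\,\lambda .$$
The last bracket is positive, because
$$8222\cdot801326082=6588503046204>6549728045336=343364\cdot19075174 .$$

Increase $u$ slightly and rescale. We get an effective class $a\lambda+c\psi-2\delta$ on $\mathcal C$ with $0<a<13$ and $0<c<1$. These inequalities survive if we discard a multiple of $\Delta_0$ from an effective representative and rescale again. Let $E$ be the closure of the resulting divisor in $\overline{\mathcal M}_{18,1}$.

The canonical class of the coarse moduli space is
$$K=13\lambda+\psi-2\delta_0-\sum_{i=1}^{17} k_i\delta_i,\qquad k_i\in\{2,3\}.$$
By Lemma 4.1,
$$K-E\succeq(13-a)\lambda+(1-c)\psi .$$
The right side is big, since $\lambda$ is nef and $\psi$ is nef and big. Hence $K$ is big.

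By [L], pluricanonical forms on the smooth locus of $\overline{\mathcal M}_{18,1}$ extend to a resolution, so this space is of general type. Also by [L], general type passes from $\overline{\mathcal M}_{g,n}$ to $\overline{\mathcal M}_{g,n+1}$. ∎

**Remark.** Proposition 3.1 uses only the degree and the reducedness of $\Gamma_C$. The assumption on nodes enters only through Lemma 3.2. The final inequality has a very small margin, and we do not know how to allow worse singularities.

## A Ampleness on the Hilbert scheme

This appendix does not use (N). We bound negative curves by Riemann–Hurwitz, as is usual in the study of nef cones of symmetric squares (compare [Ko]). For a smooth curve $C$, let $F$ be the sum of the two fibre classes on $C\times C$.

**Lemma A.1.** *Let $(g,\tau)$ be $(18,9)$ or $(17,\,8.4)$. Let $C$ be a smooth curve of genus $g$ and gonality at least $10$, with $\mathrm{End}(JC)=\mathbb Z$. Then $\tau F-\Delta$ is nef.*

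*Proof.* The class is positive on the fibres and on $\Delta$. Suppose that it is negative on another irreducible curve $Z$, whose projections have degrees $a\le b$. Put $n=a+b$.

Since $\mathrm{End}(JC)=\mathbb Z$, the correspondence $Z$ has an integer valence $\gamma$, and
$$Z\cdot\Delta=n+2g\gamma,\qquad Z^2=2ab-2g\gamma^2 .$$
Negativity gives $n<2g\gamma/(\tau-1)<4.6\,\gamma$. In particular $\gamma\ge1$.

Adjunction and Riemann–Hurwitz give $Z^2+(2g-2)n\ge(2g-2)b$. Therefore
$$2g\gamma^2\le2ab+(2g-2)a\le\tfrac12n^2+(g-1)n<10.58\,\gamma^2+4.6\,(g-1)\gamma .$$
For $g=17$ and $g=18$ this forces $\gamma\le3$. Hence $n\le13$ and $a\le6$.

By the definition of valence, the divisors $Z(x)+\gamma x$ of degree $a+\gamma\le9$ are linearly equivalent as $x$ varies. They are not all equal, which contradicts the assumption on the gonality. ∎

**Proposition A.2.** *For $g=18$, the class $L=132\mathcal K+475\mathcal D$ is ample on the fibres of $h$ outside a closed subset of $\mathcal M$ of codimension at least two.*

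*Proof.* Ampleness is an open condition, so it suffices to check it at a very general point of each prime divisor of $\mathcal M$. We may check it after a finite surjective pullback. Put $\tau=4488/475>9.4$.

Consider first a divisor other than $\Delta_0$, with very general point $C$. The curves of gonality at most $9$ have codimension two in $\mathcal M_{18}$. The curves with $\mathrm{End}(JC)\ne\mathbb Z$ form a countable union of subvarieties of dimension at most $2g-2$ [CGT]. So Lemma A.1 applies to $C$. The pullback of $L/475$ to $C\times C$ is
$$\tau F-\Delta=(9F-\Delta)+(\tau-9)F,$$
which is the sum of a nef class and an ample class.

A very general point of $\Delta_0$ is obtained by gluing two points $x,y$ of a very general curve $C$ of genus $17$. This curve has gonality $10$. The fibre of $h$ is finitely covered by the blowup of $C\times C$ at $(x,y)$ and $(y,x)$. Let $G$ be the sum of the two exceptional curves. The pullback of $L/475$ is
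$$\tau F-\Delta-G=(8.4\,F-\Delta)+\big((\tau-8.4)F-G\big).$$
The first summand is nef by Lemma A.1.

The class $F-G$ is represented by the strict transforms of $\{x\}\times C$ and $C\times\{x\}$. It has degree zero on both, so it is nef. It is also positive on the exceptional curves. Since $\tau-8.4>1$, the second summand is ample by Nakai's criterion. ∎
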